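\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}

\title{Short proofs of the upper bounds for $B_k^+$-sets\\ and weak $B_k$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Timmons proved that a $B_3^+$-set has at most $(1+o(1))(8N)^{1/3}$ elements in $\Z_N$ and at most $(1+o(1))(18N)^{1/3}$ in $[N]$, and that a $B_4^+$-set in $[N]$ has at most $(1+o(1))(272N)^{1/4}$ elements. We give one short proof of all three bounds, by inclusion--exclusion and completing a square. It applies to the larger class of weak $B_k$-sets and replaces $272$ by $80$. A second short argument shows that a weak $B_k$-set in $[N]$ has at most $30kN^{1/k}$ elements for all $k\ge2$ and $N\ge1$. The previous dependence on $k$ was $k^{3/2}$.
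\end{abstract}

\section{Introduction}

Let $A$ be a subset of an abelian group, and consider the equation
\begin{equation}\label{eq}
x_1+\dots+x_k=y_1+\dots+y_k,\qquad x_i,y_i\in A.
\end{equation}
The set $A$ is a \emph{$B_k^+$-set} if every solution has $x_i=y_l$ for some $i,l$. It is a \emph{weak $B_k$-set}, or $B_k^*$-set, if no solution consists of $2k$ distinct elements. Every $B_k^+$-set is a weak $B_k$-set. We write $[N]=\{1,\dots,N\}$.

\paragraph{Previous results.}
Ruzsa \cite{R} proved that a weak $B_k$-set in $[N]$ has at most $(1+o(1))k^{2-1/k}N^{1/k}$ elements. The main upper bounds of Timmons \cite[Theorems 1.3 and 1.5]{T} for $k=3,4$ have the form $|A|^k\le(c+o(1))N$, with the following constants $c$.

\begin{center}
\begin{tabular}{lcc}
 & Timmons & this paper\\ \hline
$B_3^+$-sets in $\Z_N$ & $8$ ($6$ for odd $N$) & $8$ ($6$ for odd $N$)\\
$B_3^+$-sets in $[N]$ & $18$ & $18$\\
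$B_4^+$-sets in $[N]$ & $272$ & $80$\\
weak $B_3$-sets in $[N]$ & $162$ & $18$
\end{tabular}
\end{center}

For weak $B_k$-sets in $[N]$, Timmons also proved $|A|\le(\frac14+\epsilon(k))k^2N^{1/k}$, where $\epsilon(k)\to0$ as $k\to\infty$. Schoen and Shkredov \cite{SS} improved this to $16k^{3/2}N^{1/k}$ for $N$ large in terms of $k$. I know of no later improvement, and of no other proof of the bounds in the table.

\paragraph{New results.}
The following two theorems contain all of these bounds. Both assume only the weak $B_k$ property.

\begin{theorem}\label{A}
As $M\to\infty$:
\begin{enumerate}
\item[(i)] a weak $B_3$-set $A\subseteq\Z_M$ satisfies $|A|^3\le(8+o(1))M$;
\item[(ii)] if $M$ is odd, it satisfies $|A|^3\le(6+o(1))M$;
\item[(iii)] a weak $B_4$-set $A\subseteq\Z_M$ satisfies $|A|^4\le(20+o(1))M$.
\end{enumerate}
In $[N]$, weak $B_3$-sets satisfy $|A|^3\le(18+o(1))N$ and weak $B_4$-sets satisfy $|A|^4\le(80+o(1))N$.
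\end{theorem}

\begin{theorem}\label{B}
Let $k\ge2$. A weak $B_k$-set $A$ in a finite abelian group $G$ satisfies
\[
|A|\le 4k+8k\bigl((2k+1)|G|\bigr)^{1/k}.
\]
For every $N\ge1$, a weak $B_k$-set $A\subseteq[N]$ satisfies $|A|\le30kN^{1/k}$.
\end{theorem}

The statements about $[N]$ follow from those about groups. If $A\subseteq[N]$ and $M\ge kN$, then two sums of $k$ elements of $A$ differ by less than $M$. So reduction modulo $M$ preserves both $|A|$ and the weak $B_k$ property. In Theorem~\ref{A}, take the odd $M\in\{3N,3N+1\}$ for $k=3$, and $M=4N$ for $k=4$. In Theorem~\ref{B}, take $G=\Z_{kN}$ and use $k(2k+1)\le10^{k/2}$ and $4+8\sqrt{10}<30$.

\paragraph{What is simpler.}
The proofs in \cite{T} treat even moduli, intervals, $k=4$ and weak $B_3$-sets separately. For $k=3$ they count arithmetic progressions, classify the ways in which the representations of two sums can overlap, and solve an optimization problem. Here one identity (Lemma~\ref{laguerre}) and one count of quadruples (Lemma~\ref{quads}) replace all of this, and each bound then takes one line.

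For general $k$, the proof in \cite{T} uses Ruzsa's moment inequality and a recursion on $k$. The proof in \cite{SS} uses Ruzsa's estimates, an iterative deletion procedure, a random partition and the Deza--Erd\H{o}s--Frankl theorem. Our proof of Theorem~\ref{B} averages a single polynomial and has no error terms.

The proofs of the two theorems are independent. Their only outside inputs are orthogonality of characters and basic facts about eigenvalues of a real symmetric matrix.

\paragraph{Credit.}
Controlling solutions with a repeated variable by Fourier moments goes back to Ruzsa \cite{R}. The reduction to counting solutions of $a+b=c+d$, observation (b) in Lemma~\ref{quads}, and the deletion step for $k=4$ have counterparts in \cite{T}. Isolating the trivial character in the average of a polynomial that is bounded below is the principle of Delsarte's method \cite{D}. The polynomials used here are the classical Laguerre and Krawtchouk polynomials.

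\section{Proof of Theorem~\ref{A}}

Let $A\subseteq\Z_M$ and $n=|A|$. In this section $k$ is fixed, and $o(1)$ refers to $n\to\infty$, uniformly in $M$ and $A$. This suffices, because there is nothing to prove when $n^k\le M$. Write $\E$ for the average over $t\in\Z_M$, and put
\[
f(t)=\sum_{a\in A}e^{2\pi i at/M},\qquad X(t)=\frac{|f(t)|^2}{n}.
\]
By orthogonality, \eqref{eq} has exactly $n^k\,\E X^k$ solutions. In particular $\E X=1$. Also $X(0)=n$.

For $k\ge2$, let $R_k$ be the number of solutions of \eqref{eq} with $x_1=x_2$. Then
\begin{equation}\label{repeat}
R_k=\E\Bigl[f(2t)f(t)^{k-2}\overline{f(t)}^{\,k}\Bigr]
\le n^{k-1/2}\,\E\bigl[X(2t)^{1/2}X(t)^{k-1}\bigr]
\le n^{k-1/2}\bigl(1+3\,\E X^k\bigr).
\end{equation}
The last step holds because $u^{1/2}v^{k-1}\le1+u^k+v^k$ for $u,v\ge0$, and the map $t\mapsto2t$ is at most two-to-one.

\begin{lemma}\label{laguerre}
If $A$ is a weak $B_k$-set, then $\E P_k(X)=o(1)$, where
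\[
P_k(x)=\sum_{j=0}^k(-1)^j\,j!\binom kj^2x^{k-j}.
\]
\end{lemma}

\begin{proof}
A \emph{matching} is a subset of $[k]\times[k]$ with at most one element in each row and each column. Give a solution $(x,y)$ of \eqref{eq} the weight $\sum_\mu(-1)^{|\mu|}$, where $\mu$ runs over the matchings contained in $C=\{(i,l):x_i=y_l\}$.

There are $j!\binom kj^2$ matchings of size $j$. Each is contained in $C$ for exactly $n^j\cdot n^{k-j}\,\E X^{k-j}$ solutions: choose the $j$ matched values freely and cancel them. So the total weight of all solutions is $n^k\,\E P_k(X)$.

If the $x_i$ are distinct and the $y_l$ are distinct, then $C$ is itself a matching, and it is nonempty by hypothesis. The weight is then $(1-1)^{|C|}=0$. There are at most $2\binom k2R_k$ other solutions, each of weight $O(1)$. So \eqref{repeat} gives
\begin{equation}\label{error}
|\E P_k(X)|=O(n^{-1/2})\,(1+\E X^k).
\end{equation}
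Since $P_k$ is monic of degree $k$, we have $x^k\le2P_k(x)+O(1)$ for $x\ge0$. Averaging and using \eqref{error} gives $\E X^k\le O(1)+O(n^{-1/2})\,\E X^k$. Hence $\E X^k=O(1)$ for large $n$, and \eqref{error} proves the lemma.
\end{proof}

We also need to bound $\E X^2$. Call a four-element subset of $A$ a \emph{quad} if it can be split into two pairs with equal sums. Let $q$ be the number of quads.

\begin{lemma}\label{quads}
If $A$ is a weak $B_3$-set, then $q\le n^2/8+27n$.
\end{lemma}

\begin{proof}
We use two observations.
\begin{enumerate}
\item[(a)] Three distinct points $a,b,c$ lie in at most three quads, since the fourth point must be $a+b-c$, $a+c-b$ or $b+c-a$.
\item[(b)] No two quads meet in exactly one point. Otherwise $a+b=c+d$ and $a+b'=c'+d'$ would give $b+c'+d'=b'+c+d$ with six distinct terms.
\end{enumerate}
Call a pair \emph{heavy} if it lies in more than nine quads. If a quad $Q$ contains $a$ but not $b$, then by (b) every quad through $a$ and $b$ contains one of the other three points of $Q$. By (a), the pair $\{a,b\}$ is then not heavy. Thus \emph{a quad that meets a heavy pair contains it}. It follows that heavy pairs are disjoint, since two overlapping ones would put three points in more than nine quads.

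A point in no heavy pair lies in at most $27$ quads: fix one quad through it, and apply (b) to its three pairs in that quad. So all but at most $27n$ quads are unions of two heavy pairs. There are at most $n/2$ heavy pairs, and hence at most $n^2/8$ such unions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
If a quad splits in two ways, say $a+b=c+d$ and $a+c=b+d$, then $2b=2c$. So $M$ is even and $c=b+M/2$. The third splitting would likewise force $d=b+M/2=c$. Thus a quad has at most $s$ splittings, where $s=1$ for odd $M$ and $s=2$ for even $M$.

Each splitting gives eight solutions of $x_1+x_2=y_1+y_2$. Of the solutions not arising in this way, at most $2n^2$ have some $x_i=y_l$, and at most $2R_2$ have $x_1=x_2$ or $y_1=y_2$. Hence $n^2\,\E X^2\le 8sq+2n^2+2R_2$, and \eqref{repeat} gives
\[
\E X^2\le(1+o(1))\bigl(2+8sq/n^2\bigr).
\]
By Lemma~\ref{quads}, $\E X^2\le4+o(1)$ in case (i) and $\E X^2\le3+o(1)$ in case (ii). In case (iii) any two quads meet, since adding the equations of two disjoint quads gives a solution with eight distinct terms. After deleting at most four points from $A$ we may therefore assume $q=0$, so that $\E X^2\le2+o(1)$.

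Now $P_3(x)=x^3-9x^2+18x-6$ and $P_4(x)=x^4-16x^3+72x^2-96x+24$. Using Lemma~\ref{laguerre} and $\E X=1$, we obtain in the three cases
\begin{alignat*}{3}
\text{(i)}\quad&&\E\bigl[X(X-4)^2\bigr]&=\E\bigl[P_3(X)+X^2-2X+6\bigr]&&\le8+o(1),\\
\text{(ii)}\quad&&\E\bigl[X(X-3)^2\bigr]&=\E\bigl[P_3(X)+3X^2-9X+6\bigr]&&\le6+o(1),\\
\text{(iii)}\quad&&\E\bigl[(X^2-8X+6)^2\bigr]&=\E\bigl[P_4(X)+4X^2+12\bigr]&&\le20+o(1).
\end{alignat*}
Each left side is an average of nonnegative terms, and the term $t=0$ alone contributes $(1-o(1))n^k/M$.
\end{proof}

\section{Proof of Theorem~\ref{B}}

Let $e_j$ be the $j$th elementary symmetric polynomial in $n$ variables.

\begin{lemma}\label{symmetric}
If $n\ge2k$ and $z\in[-1,1]^n$, then $(2k)!\,e_{2k}(z)\ge-(8kn)^k$.
\end{lemma}

\begin{proof}
Since $e_{2k}$ is affine in each variable, we may assume $z\in\{-1,1\}^n$. Put $S=\sum z_i$. Multiplying out and using $z_i^2=1$ gives $Se_j=(j+1)e_{j+1}+(n-j+1)e_{j-1}$. So the numbers $p_j=j!\,e_j(z)$ satisfy
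\[
p_0=1,\qquad p_1=S,\qquad p_{j+1}=Sp_j-b_jp_{j-1}\quad(1\le j<2k),
\]
where $b_j=j(n-j+1)\in[0,2kn]$. This is the recurrence for a tridiagonal determinant. Explicitly, $p_{2k}=\det(SI-J)$, where $J$ is the $2k\times2k$ matrix with $J_{j,j+1}=J_{j+1,j}=\sqrt{b_j}$ and all other entries zero.

The eigenvalues of $J$ are real. Their absolute values are at most the largest row sum, which is at most $\sqrt{8kn}$. The recurrence also shows that the characteristic polynomial of $J$ is even. Hence
\[
p_{2k}=\prod_{i=1}^k(S^2-\lambda_i^2)\qquad\text{with }0\le\lambda_i^2\le8kn.
\]
If $S^2\ge8kn$, every factor is nonnegative. Otherwise every factor has absolute value at most $8kn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We may assume $n=|A|\ge2k$. Choose a character $\chi$ of $G$ and a $(2k+1)$th root of unity $\omega$, uniformly and independently. Put $z_a=\operatorname{Re}(\omega\chi(a))$ for $a\in A$. For distinct $a_1,\dots,a_{2k}\in A$,
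\[
\E[z_{a_1}\cdots z_{a_{2k}}]
=4^{-k}\sum_{\varepsilon\in\{-1,1\}^{2k}}\E\bigl[\omega^{\sum\varepsilon_i}\bigr]\;\E\Bigl[\chi\Bigl(\sum\varepsilon_ia_i\Bigr)\Bigr]=0.
\]
Indeed, the first factor vanishes unless exactly $k$ signs are positive. In that case $\sum\varepsilon_ia_i\ne0$ by hypothesis, so the second factor vanishes. Therefore $\E\,e_{2k}(z)=0$.

Let $L=(2k+1)|G|$. With probability $1/L$ both $\chi$ and $\omega$ are trivial, and then $(2k)!\,e_{2k}(z)=n(n-1)\cdots(n-2k+1)\ge(n-2k)^{2k}$. Applying Lemma~\ref{symmetric} to all other outcomes gives
\[
0\ge\frac{(n-2k)^{2k}}{L}-(8kn)^k.
\]
Thus $n(n-4k)\le(n-2k)^2\le8knL^{1/k}$, and so $n\le4k+8kL^{1/k}$.
\end{proof}

\section{Two remarks}

Nothing above depends on these remarks.

\paragraph{A better constant for large $N$.}
We have $P_k=(-1)^kk!\,L_k$, where $L_k$ is the Laguerre polynomial. All zeros of $L_k$ lie in $(0,4k+3)$, and $|L_k(x)|\le e^{x/2}$ for $x\ge0$ \cite[\S6.31 and \S7.21]{Sz}. So $P_k\ge-k!\,e^{2k+2}$ on $[0,\infty)$. Isolating $t=0$ in Lemma~\ref{laguerre}, with $M=kN$, shows that a weak $B_k$-set in $[N]$ satisfies
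\[
|A|\le(1+o(1))\bigl(k\cdot k!\,e^{2k+2}\bigr)^{1/k}N^{1/k}\qquad(k\text{ fixed},\ N\to\infty).
\]
The constant is asymptotic to $ek$ as $k\to\infty$.

\paragraph{The lower bound.}
For odd $k\ge3$ and a prime power $r$, Timmons \cite[Theorem 1.1]{T} constructs a $B_k^+$-set of size $2r$ in $\Z_{2M}$, where $M=r^k-1$. For completeness, here is his argument in condensed form, merged with that of Bose and Chowla \cite{BC}. Let $\theta$ generate $\F_{r^k}^{\times}$, and let
\[
A=\{a\in\Z_{2M}:\theta^a\in\theta+\F_r\},\qquad\text{so that }|A|=2r.
\]
A solution of \eqref{eq} gives $\prod(\theta+u_i)=\prod(\theta+v_i)$ with $u_i,v_i\in\F_r$. As $\theta$ has degree $k$ over $\F_r$, the monic polynomials $\prod(T+u_i)$ and $\prod(T+v_i)$ are equal. So after reordering, $x_i-y_i\in\{0,M\}$ for every $i$. These $k$ differences sum to zero in $\Z_{2M}$ and $k$ is odd, so one of them is zero.

\end{document}
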